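# An elementary proof of the birational characterization of abelian varieties in characteristic p

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hacon, Patakfalvi and Zhang that characterizes abelian varieties and ordinary abelian varieties birationally in characteristic $p>0$. The proof uses no generic vanishing theorem, derived categories, Cartier crystals or foliations. It rests on two observations. Frobenius traces descend to the Albanese variety from any open set on which all regular functions are constant. A nonzero coherent sheaf on an abelian variety that embeds in its Frobenius pullback has a section after some twist in $\operatorname{Pic}^0$.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $p>0$, $X$ is a smooth projective variety over $k$, and $a:X\to A$ is its Albanese morphism. Put $g=\dim A$ and $\hat A=\operatorname{Pic}^0(A)$. Let $K=k(X)$, and let $E\subset K$ be the function field of $a(X)$. "Generically finite" means generically finite onto the image.

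Let $F$ be the absolute Frobenius and $C:F_*\omega_X\to\omega_X$ its trace, the Cartier operator. For $m\ge1$ put
$$S_m=\bigcap_{e\ge1}\operatorname{im}\Big(C^e:H^0\big(X,\omega_X^{1+(m-1)p^e}\big)\to H^0(X,\omega_X^m)\Big).$$
The Frobenius stable Kodaira dimension $\kappa_S(X)$ is the growth rate of $\dim S_m$ [HP, §4.1]. Thus $\kappa_S(X)=0$ means that some $S_m$ is nonzero and that $\dim S_m$ is bounded for sufficiently divisible $m$. An abelian variety is *ordinary* if Frobenius is bijective on $H^1(\mathcal O)$.

**Theorem A** (Hacon–Patakfalvi–Zhang [HPZ]).

1. *$X$ is birational to an abelian variety if and only if $\kappa(X)=0$ and $a$ is generically finite. In that case $a:X\to A$ is birational.*
2. *If $\kappa_S(X)=0$, then $a$ is surjective.*
3. *$X$ is birational to an ordinary abelian variety if and only if $\kappa_S(X)=0$ and $b_1(X)=2\dim X$.*

### Previous work

The model in characteristic zero is Kawamata's theorem [Ka]. Hacon and Patakfalvi [HP] developed generic vanishing for Cartier modules and proved (3) when $p\nmid\deg a$.

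The proof in [HPZ] applies that theory to the Fourier–Mukai transform of an inverse system of Frobenius pushforwards. This produces a homogeneous bundle, which is trivialized on a cover using the Lange–Stuhler theorem. Separability is proved with quotients by foliations and Igusa's theorem on $1$-forms.

Baudin [B2] simplified the foundations of generic vanishing and recast it as an equivalence between Cartier crystals and $V$-crystals. He also obtained effective versions of Theorem A and extensions to normal varieties and pairs [B1, B3]. In particular, he showed that $\kappa_S(X)=0$ forces $a$ to be a separable fibration onto an ordinary abelian variety [B3, Theorem E]. His proofs also go through generic vanishing. For $F$-split varieties the corresponding conclusion is due to Ejiri [Ej].

### What is new

The contribution of this paper is the proof. We derive Theorem A from one criterion, and prove the criterion with textbook tools.

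**Theorem B.** *Let $D\ge0$ be a divisor on $X$ and let $U=X\setminus\operatorname{Supp}D$. Assume that*

* (i) *$H^0(U,\mathcal O_U)=k$;*
* (ii) *there is an $\mathcal O_U$-linear map $\varphi:F_*\mathcal O_U\to\mathcal O_U$ whose generic stalk $\varphi:K\to K$ is not identically zero on $E$.*

*Then $a$ is surjective and separable, and $k(A)$ is algebraically closed in $K$. If $\varphi(1)=1$, then $A$ is ordinary.*

Here linearity means that $\varphi$ is additive and $\varphi(h^pf)=h\varphi(f)$. There are three simplifications.

* Surjectivity, separability and ordinarity all follow at once from descending $\varphi$ to $A$ (§3). This step needs no vanishing or nonvanishing theorem for Cartier modules.
* Generic vanishing is replaced by a direct argument from Serre vanishing and the Künneth formula (§4).
* That argument is applied once, to a quotient sheaf, and shows that the sheaf is zero (§5). No homogeneous bundle has to be constructed or trivialized, and wild ramification needs no separate treatment.

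Theorem B also recovers Baudin's fibration theorem for smooth projective varieties without boundary.

Several ideas have earlier sources. The use of torsion line bundles inside $F_*\mathcal O$ is in the spirit of [ST] and [Ej]. Sheaves that embed in their Frobenius pullback are Lyubeznik's "roots" [Ly]. Lemma 3 is an elementary form of the technique of small rational twists in [Ha] and [JP]. The functor $\Phi$ in its proof is a special case of Mukai's transform, but we use only cohomology and base change for it. The idea of adding up a subvariety stable under a power of $p$, at the end of Proposition 4, comes from [HPZ]. No result of these papers is assumed.

## 2. Standard facts

Besides basic coherent cohomology, we use the following.

**(F1) The Albanese variety** [Kl]. Pullback identifies $\hat A$ with $(\operatorname{Pic}^0_X)_{\rm red}$. In particular, $a^*$ is injective on $\hat A$ and on its tangent space $H^1(A,\mathcal O_A)$. By the Kummer sequence, $b_1(X)=2g$.

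**(F2) Line bundles on $A$** [Mu, §§6–8, 16]. Torsion line bundles lie in $\hat A$, and a nontrivial $P\in\hat A$ has no cohomology. We have $[n]^*P\cong P^n$ for $P\in\hat A$, and $[n]_*\mathcal O_A\cong\bigoplus_{Q\in\hat A[n]}Q$ when $p\nmid n$.

If $L$ is ample, then $H^i(A,L^{-1})\neq0$ exactly when $i=g$. Let $\mu:A\times A\to A$ be addition, and put
$$\Lambda=p_1^*L\otimes p_2^*L\otimes\mu^*L^{-1}.$$
Then $\Lambda_y:=\Lambda|_{A\times\{y\}}$ lies in $\hat A$, and $([n]\times1)^*\Lambda\cong\Lambda^n$.

**(F3) Frobenius on $A$.** For $q=p^e$, the bundle $F^e_*\mathcal O_A$ is an iterated extension of line bundles $Q$ with $Q^q\cong\mathcal O_A$.

Indeed, after twisting the $k$-structure of its source, $F^e$ is an isogeny $A'\to A$. The bundle $F^e_*\mathcal O_A$ is associated with the regular representation of the kernel. The kernel is commutative, so this representation is an iterated extension of characters. The line bundle $Q$ associated with a character satisfies $Q^q\cong F^{e*}Q\cong\mathcal O_A$.

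**(F4) Finite duality** [KM, §5.5]. Let $\pi:Y'\to Y$ be a finite surjective morphism of projective varieties, with $Y'$ normal and $Y$ smooth. Then $\pi_*\omega_{Y'}\cong\mathcal Hom(\pi_*\mathcal O_{Y'},\omega_Y)$ as $\pi_*\mathcal O_{Y'}$-modules. Here $\omega_{Y'}$ is the sheaf of top forms regular on the smooth locus. In particular, $(F_*\mathcal O_A)^\vee\cong F_*\mathcal O_A$ as $F_*\mathcal O_A$-modules.

**(F5) Serre vanishing in families.** Let $\mathcal N$ be a coherent sheaf on $A\times\hat A$, flat over $\hat A$, and let $L$ be ample on $A$. For $n\gg0$ we have $H^i(A,\mathcal N|_{A\times\{P\}}\otimes L^n)=0$ for all $i>0$ and all $P\in\hat A$.

Theorem B is trivial if $g=0$, so in §§3–5 we assume $g\ge1$.

## 3. Descent from $U$ to $A$

**Lemma 1.** *Assume* (i). *Let $T$ be an iterated extension of torsion line bundles on $A$. Then $H^i(A,T)\to H^i(U,a^*T)$ is bijective for $i=0$ and injective for $i=1$.*

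*Proof.* By the five lemma, the pair of assertions is preserved under extensions. So we may assume that $T$ is a torsion line bundle.

Suppose $T$ is nontrivial. It has no cohomology on $A$, so we need only show $H^0(U,a^*T)=0$. Let $s$ be a nonzero section, and trivialize $T^m$ for some $m>0$. By (i), $s^m$ is a nonzero constant. Hence $s$, as a rational section on $X$, has neither zeros nor poles. So $a^*T$ is trivial, contrary to (F1).

Now let $T=\mathcal O_A$. The assertion on $H^0$ is (i). By (F1), it remains to show that $H^1(X,\mathcal O_X)\to H^1(U,\mathcal O_U)$ is injective. Let $j:U\to X$ be the inclusion. By (i), the kernel is the space of principal parts
$$H^0(X,j_*\mathcal O_U/\mathcal O_X),$$
which is therefore finite-dimensional. This space is closed under $p$-th powers. A nonzero element has a pole along some component of $D$. Its $p^e$-th powers then have distinct pole orders and are linearly independent. So the space is zero. ∎

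**Lemma 2.** *Assume* (i) *and* (ii). *Then $a$ is surjective and separable, and $A$ is ordinary if $\varphi(1)=1$. Moreover, each local ring $R=\mathcal O_{A,x}$ has a basis $u_1,\dots,u_{p^g}$ over $R^p$ and elements $v_1,\dots,v_{p^g}$ such that*
$$\varphi\Big(v_j\sum_i h_i^pu_i\Big)=h_j\qquad\text{for all }h_1,\dots,h_{p^g}\in K. \tag{1}$$

*Proof.* On $U$, the composite
$$a^*F_*\mathcal O_A\to F_*\mathcal O_U\xrightarrow{\ \varphi\ }\mathcal O_U$$
is a section of $a^*(F_*\mathcal O_A)^\vee$. By (F3) and Lemma 1, it is the pullback of a map $\psi:F_*\mathcal O_A\to\mathcal O_A$. Thus $\varphi(a^*f)=a^*\psi(f)$ for local functions $f$ on $A$, and $\psi\ne0$ by (ii).

Under the isomorphism $(F_*\mathcal O_A)^\vee\cong F_*\mathcal O_A$ of (F4), $\psi$ corresponds to a nonzero constant. So $\psi$ generates $(F_*\mathcal O_A)^\vee$ over $F_*\mathcal O_A$. Equivalently, the pairing $(u,v)\mapsto\psi(uv)$ on $F_*\mathcal O_A$ is perfect.

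For $x\in a(X)$, choose dual bases $u_i,v_i\in\mathcal O_{A,x}$, so that $\psi(u_iv_j)=\delta_{ij}$. Their images in $E$ satisfy (1). Hence the images of the $p^g$ elements $u_i$ are linearly independent over $K^p$, and
$$p^{\dim a(X)}=[E:E^p]\ge p^g.$$
So $a$ is surjective. The $u_i$ form a basis of $E$ over $E^p$ that remains independent over $K^p$, so $K/E$ is separable by Mac Lane's criterion.

If $\varphi(1)=1$, then $\psi$ splits $\mathcal O_A\to F_*\mathcal O_A$. Frobenius is then injective, hence bijective, on $H^1(A,\mathcal O_A)$. ∎

## 4. Sheaves that embed in their Frobenius pullback

For a coherent sheaf $\mathcal G$ on $A$, put
$$V(\mathcal G)=\{P\in\hat A: H^0(A,\mathcal G\otimes P)\ne0\}.$$
This set is closed by semicontinuity. Fix an ample line bundle $L$ on $A$.

**Lemma 3.** *If $V(\mathcal G)=\emptyset$, then $V([n]^*\mathcal G\otimes L^n)=\emptyset$ for all large $n$ prime to $p$.*

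*Proof.* Call a coherent sheaf $\mathcal I$ *acyclic* if $H^i(A,\mathcal I\otimes P)=0$ for all $i>0$ and all $P\in\hat A$. For such a sheaf, cohomology and base change shows that
$$\Phi(\mathcal I)=p_{2*}(p_1^*\mathcal I\otimes\Lambda)$$
is a vector bundle on $A$ with fibres $H^0(A,\mathcal I\otimes\Lambda_y)$, and that the higher direct images vanish.

Let $p\nmid n$. By (F2),
$$([n]\times1)^*\big(p_1^*\mathcal I\otimes\Lambda\otimes p_2^*L^{-n}\big)\cong p_1^*([n]^*\mathcal I\otimes L^n)\otimes\mu^*L^{-n}.$$
Compute $H^g$ of both sides. On the left, push forward by $[n]\times1$ and then by $p_2$. On the right, use the automorphism $(p_1,\mu)$ of $A\times A$ and the Künneth formula. We get an isomorphism, functorial in the acyclic sheaf $\mathcal I$:
$$\bigoplus_{Q\in\hat A[n]}H^g\big(A,\Phi(\mathcal I\otimes Q)\otimes L^{-n}\big)\cong H^0(A,[n]^*\mathcal I\otimes L^n)\otimes H^g(A,L^{-n}). \tag{2}$$

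Every coherent sheaf embeds in an acyclic one: tensor it with a subbundle inclusion $\mathcal O_A\to(L^m)^{\oplus r}$ for $m\gg0$, and use (F5). So there is an exact sequence $0\to\mathcal G\to\mathcal I_0\to\mathcal I_1$ with $\mathcal I_0$ and $\mathcal I_1$ acyclic.

Since $V(\mathcal G)=\emptyset$, for each $P\in\hat A$ the map $\Phi(\mathcal I_0\otimes P)\to\Phi(\mathcal I_1\otimes P)$ is injective on every fibre. We obtain exact sequences of vector bundles
$$0\to\Phi(\mathcal I_0\otimes P)\to\Phi(\mathcal I_1\otimes P)\to N_P\to0.$$
The same construction with the Poincaré bundle in place of $P$ shows that the $N_P$ are the restrictions of one vector bundle on $A\times\hat A$. By Serre duality and (F5), there is $n_0$ such that $H^{g-1}(A,N_P\otimes L^{-n})=0$ for all $P$ and all $n\ge n_0$.

For $n\ge n_0$ prime to $p$, the map $\mathcal I_0\otimes P\to\mathcal I_1\otimes P$ therefore induces an injection on the left side of (2), hence on the right side. Since $[n]$ is flat and $H^g(A,L^{-n})\neq0$, this gives
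$$H^0(A,[n]^*(\mathcal G\otimes P)\otimes L^n)=0.$$
Finally, $[n]^*P=P^n$ runs through all of $\hat A$. ∎

**Proposition 4.** *Let $\mathcal G\ne0$ be a coherent sheaf on $A$ with an injection $\mathcal G\hookrightarrow F^*\mathcal G$. Then either $V(\mathcal G)$ contains a torsion point, or some finite sum of points of $V(\mathcal G)$ is a nonzero torsion point.*

*Proof.* Let $q=p^e$. Since $F$ is flat, $\mathcal G$ embeds in $F^{e*}\mathcal G$. So for every line bundle $M$,
$$H^0(\mathcal G\otimes M^q)\subset H^0\big(F^{e*}(\mathcal G\otimes M)\big)=H^0(\mathcal G\otimes M\otimes F^e_*\mathcal O_A).$$
By (F3) we conclude:
$$H^0(\mathcal G\otimes M^q)\ne0\ \Longrightarrow\ H^0(\mathcal G\otimes M\otimes Q)\ne0\ \text{ for some }Q\text{ with }Q^q\cong\mathcal O_A. \tag{3}$$

We first show that $V:=V(\mathcal G)$ is nonempty. For any $n\ge1$, the sheaf $[n]^*\mathcal G$ is also nonzero and embeds in its Frobenius pullback, so (3) applies to it. For $q\gg0$ we have $H^0([n]^*\mathcal G\otimes L^{nq})\ne0$. Hence $V([n]^*\mathcal G\otimes L^n)\ne\emptyset$ for every $n$. By Lemma 3, $V\ne\emptyset$.

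Every point of $\hat A$ is divisible by $p$, so (3) also gives $V\subset pV$. Multiplication by $p$ is finite. Therefore each component of $V$ of maximal dimension is the image of such a component, and multiplication by $p$ permutes these finitely many components. Choose one of them, $Z$, and a power $q>1$ of $p$ with $qZ=Z$. If $Z$ is a point, it is torsion and we are done.

Otherwise, consider the $m$-fold sums $Z_m=Z+\dots+Z$, which are closed and irreducible. Choose $m$ with $\dim Z_m$ maximal, and choose $z\in Z_m$. Then $Z_m+Z_m=z+Z_m$ by dimension. So $B=Z_m-z$ contains $0$ and is closed under addition. By dimension again, $b+B=B$ for all $b\in B$. Thus $B$ is a nonzero abelian subvariety.

Since $qZ_m=Z_m$, we have $(q-1)z\in B$. Hence $Z_{m(q-1)}=(q-1)z+B=B$, and $B$ contains a nonzero torsion point. ∎

## 5. Proof of Theorem B

By Lemma 2, $E=k(A)$, and it remains to show that the algebraic closure $K_0$ of $k(A)$ in $K$ equals $k(A)$.

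Choose $m\geq 0$ with $\varphi(\mathcal O_X)\subset\mathcal O_X(mD)$. Then
$$\varphi(\mathcal O_X(pmD))\subset\mathcal O_X(2mD)\subset\mathcal O_X(pmD).$$
Inside the constant sheaf $K$ on $A$, define
$$\mathcal M=K_0\cap a_*\mathcal O_X(pmD).$$
This is a coherent sheaf, and $\mathcal O_A\subset\mathcal M\subset(a|_U)_*\mathcal O_U$. Its generic stalk is $K_0$, because elements of $K_0$ are integral over $k(A)$ and hence regular on the normal generic fibre of $a$. So it suffices to prove that $\mathcal G=\mathcal M/\mathcal O_A$ is zero.

**Step 1: $\mathcal G$ embeds in $F^*\mathcal G$.** Consider the map
$$F^*\mathcal M\to K_0,\qquad f\otimes h\mapsto fh^p.$$
At a point $x\in A$, take $u_i,v_i$ as in Lemma 2. Every element of $(F^*\mathcal M)_x$ has the form $\sum u_i\otimes h_i$, so the map is injective by (1).

Its image contains $\mathcal M$. Indeed, $[K_0:K_0^p]=p^g$, so the $u_i$ are a basis of $K_0$ over $K_0^p$. Write $h\in\mathcal M_x$ as $\sum h_i^pu_i$ with $h_i\in K_0$. By (1), $h_i=\varphi(v_ih)$. This lies in $\mathcal M_x$ because $\varphi$ preserves $\mathcal O_X(pmD)$.

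The map identifies $F^*\mathcal O_A$ with $\mathcal O_A$. Passing to quotients gives $\mathcal G\hookrightarrow F^*\mathcal G$.

**Step 2: $V(\mathcal G)$ contains no torsion point.** Let $P$ be torsion. The maps of Lemma 1 factor as
$$H^i(A,P)\to H^i(A,\mathcal M\otimes P)\to H^i(U,a^*P),$$
and the second arrow is injective for $i=0$. Hence the first arrow is surjective for $i=0$ and injective for $i=1$. The long exact sequence gives $H^0(A,\mathcal G\otimes P)=0$.

**Step 3: no sum of points of $V(\mathcal G)$ is a nonzero torsion point.** Let $P\in V(\mathcal G)$. By Step 2, $P$ is nontrivial, so $H^1(A,P)=0$. A nonzero section of $\mathcal G\otimes P$ therefore lifts to $\mathcal M\otimes P$, and so $H^0(U,a^*P)\ne0$. Multiplying sections, we get $H^0(U,a^*P')\neq0$ for every finite sum $P'$ of points of $V(\mathcal G)$. By Lemma 1, $P'$ is not a nonzero torsion point.

Proposition 4 now forces $\mathcal G=0$. ∎

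## 6. Proof of Theorem A

Suppose $\kappa(X)=0$. All plurigenera are at most $1$, so all nonzero pluricanonical forms have the same zero set. Let $D$ be the divisor of one of them, and put $U=X\setminus\operatorname{Supp}D$. Then
$$H^0(U,\mathcal O_U)=\bigcup_{l\ge1} H^0(X,\mathcal O_X(lD))=k.$$
So (i) holds, and every nonzero pluricanonical form is nowhere zero on $U$. It remains to produce $\varphi$.

**Lemma 5.** *If $\kappa_S(X)=0$, then $\kappa(X)=0$ and* (ii) *holds with $\varphi(1)=1$.*

*Proof.* Take $0\ne\sigma\in S_m$. The projection formula gives $H^0(\omega_X^l)\cdot S_m\subset S_{l+m}$. So multiplication by $\sigma^l$ embeds $H^0(\omega_X^l)$ in $S_{l(m+1)}$, and hence $\kappa(X)=0$.

Write $\sigma=C(\tau)$ with $\tau\in H^0(\omega_X^{1+(m-1)p})$. Since $\sigma$ is nowhere zero on $U$, we can take $\varphi(h)=C(h\tau)/\sigma$. ∎

**Lemma 6.** *If $\kappa(X)=0$ and $a$ is generically finite, then* (ii) *holds.*

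*Proof.* It suffices to show that
$$K=K^pE. \tag{4}$$
Indeed, (4) implies that the global $1$-forms of $A$ span $\Omega_{K/k}$. A wedge product of some of them is then a nonzero $\omega\in H^0(X,\omega_X)$. Put $\varphi(h)=C(h\omega)/\omega$. This map is nonzero on $K$, and $E$ spans $K$ over $K^p$, so it is nonzero on $E$.

To prove (4), choose $q=p^e$ so large that $K^qE/E$ is separable. Put $E'=E^{1/q}$ and $K'=KE'$. Then $K'/E'$ is finite and separable, so
$$K'=K'^pE'=K^pE'. \tag{5}$$
View $F^e$ as an isogeny $A'\to A$. Let $X'$ be the normalization of $(X\times_AA')_{\rm red}$, with its finite projection $\pi:X'\to X$. The function field of $X'$ is $K'$, and that of its image in $A'$ is $E'$.

By separability, a wedge product of $1$-forms from $A'$ gives a nonzero section of $\omega_{X'}$. By (F4), this is a nonzero map $\lambda:\pi_*\mathcal O_{X'}\to\omega_X$. The composite
$$s:a^*F^e_*\mathcal O_A\to\pi_*\mathcal O_{X'}\xrightarrow{\ \lambda\ }\omega_X$$
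is nonzero, because $E'$ spans $K'$ over $K$.

Take the first step of the filtration in (F3) on whose pullback $s$ is nonzero. It yields a nonzero map $w:a^*Q\to\omega_X$ with $Q^q\cong\mathcal O_A$. Since $w^q$ is a pluricanonical form, $w$ is an isomorphism on $U$. Apply Lemma 1 to $T=(F^e_*\mathcal O_A)^\vee\otimes Q$. It shows that $w^{-1}s$ is the pullback of a map $F^e_*\mathcal O_A\to Q$.

Let $w_0$ be the rational top form obtained by applying $w$ to a generator of $Q$ at the generic point of $a(X)$. The stalk of $F^e_*\mathcal O_A$ at that point maps onto $E'$. So the previous paragraph gives $\lambda(E')\subset Ew_0$. Since $\lambda$ is $K$-linear and nonzero, (5) yields
$$Kw_0=\lambda(K')=\lambda(K^pE')\subset K^pE\,w_0.$$
This proves (4). ∎

**The direct implications.** If $\kappa(X)=0$ and $a$ is generically finite, then Lemma 6 and Theorem B show that $a$ is surjective and that $k(A)$ is algebraically closed in its finite extension $K$. So $a$ is birational.

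If $\kappa_S(X)=0$, then Lemma 5 and Theorem B show that $a$ is surjective, $A$ is ordinary, and $k(A)$ is algebraically closed in $K$. This proves part 2. If moreover $b_1(X)=2\dim X$, then $\dim A=\dim X$ by (F1), so $a$ is birational.

**The converses.** Suppose $X$ is birational to an abelian variety $B$. Rational maps from smooth varieties to abelian varieties are morphisms, so $X\to B$ is the Albanese morphism. Thus $a$ is birational, $\kappa(X)=0$, and $b_1(X)=2\dim X$.

If $B$ is ordinary, Frobenius is bijective on $H^g(B,\mathcal O_B)=\bigwedge^gH^1(B,\mathcal O_B)$. By Serre duality, $C(\omega)\in k^\times\omega$ for a nonzero invariant top form $\omega$. The Cartier operator on rational forms depends only on the function field, so the same holds on $X$. Hence $C^e(\omega^{1+(m-1)p^e})\in k^\times\omega^m$ for all $e$. So $S_m=k\,\omega^m$ for all $m\ge1$, and $\kappa_S(X)=0$. ∎
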